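\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}

\title{Egyptian Fractions with a Fixed Number of Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for fixed $m>k\ge 3$, the number of $n\le N$ for which $m/n$ is not a sum of $k$ unit fractions is $O(N\exp(-c(\log N)^{1-1/(2^k-k-1)}))$. For every $k\ge 4$, this improves the exponent obtained by Elsholtz in 2001. We also show that the Erd\H{o}s--Straus equation has at least $(\log n)^{3+\log 7-o(1)}$ solutions for almost all $n$ and that every fraction $m/n<1$ is a sum of $O(\log\log(10m\log n))$ unit fractions.
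\end{abstract}

\section{Introduction}

Questions about Egyptian fractions divide according to whether the number of terms is restricted (see the survey~\cite{BE}). With no restriction, a great deal is now known. For instance, Conlon, Fox, He, Mubayi, Pham, Suk and Verstra\"ete~\cite{CFH} and Liu and Sawhney~\cite{LS} found the exponential growth rate of the number of representations of $1$ with distinct denominators below a given bound. With a restriction, even existence is in doubt. Erd\H{o}s and Straus conjectured around 1948 that $4/n$ is a sum of three unit fractions for every $n\ge2$, and Schinzel~\cite{Si} conjectured the same for $m/n$ whenever $n$ is large in terms of $m$. Both conjectures are open, and no fixed number of terms is known to work for all $m$ in place of three.

Progress is usually measured by bounding the exceptions. Let $f_k(m,n)$ be the number of solutions of
\[
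\frac mn=\frac1{a_1}+\dots+\frac1{a_k}
\]
in positive integers $a_1\le\dots\le a_k$ and let $E_{m,k}(N)$ be the number of $n\le N$ with $f_k(m,n)=0$. In 1970, Vaughan~\cite{Va} proved that $E_{m,3}(N)\ll N\exp(-c(\log N)^{2/3})$. His exponent was recently raised to $5/7$ by Dahan~\cite{Da} and to $3/4$ by Trybushnyi~\cite{Tr}. For general $k$, following work of Viola~\cite{Vi} and Shen~\cite{Sh}, Elsholtz~\cite{El} obtained the exponent $1-1/(2^{k-1}-1)$. Bloom and Elsholtz~\cite{BE} observed that one might expect $2^k-k-2$ in place of $2^{k-1}-1$, the obstacle being to prove that the available residue classes are distinct. Our main result reaches this value and goes one beyond it.

\begin{theorem}\label{thm:exc}
For any fixed integers $m>k\ge3$, there is $c>0$ such that
\[
E_{m,k}(N)\ll N\exp\left(-c(\log N)^{1-\frac1{2^k-k-1}}\right).
\]
\end{theorem}

Thus $6/7$ becomes $10/11$ for four terms and $14/15$ becomes $25/26$ for five. For three terms, Theorem~\ref{thm:exc} only recovers Trybushnyi's bound. The method also counts representations, and here it improves what is known for three terms as well. Throughout, logarithms are natural and
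\[
d=2^k-k-2,\qquad \alpha=d+\log(2^k-1).
\]

\begin{theorem}\label{thm:count}
Fix $k\ge3$ and $\eps>0$. The following hold uniformly in $m$.
\begin{enumerate}[label=(\alph*)]
\item All but a proportion $O(m/(\log N)^d)$ of the primes $p\le N$ satisfy $f_k(m,p)\gg(\log N)^d/m$.
\item If $m\le(\log N)^{\alpha-\eps}$, then all but $o(N)$ of the integers $n\le N$ satisfy $f_k(m,n)\ge(\log N)^{\alpha-\eps}/m$.
\end{enumerate}
\end{theorem}

Elsholtz and Tao~\cite{ET} showed that $f_3(4,p)$ is $O((\log p)^3\log\log p)$ on average, so (a) implies that $f_3(4,p)=(\log p)^{3+o(1)}$ for almost all primes. When $k=3$, the range of $m$ in (a) is also optimal up to a power of $\log\log N$, by a theorem of Pomerance and Weingartner~\cite{PW}. In (b), the exponent $\alpha=3+\log7>4.94$ for three terms replaces the exponent $\log 6<1.8$ of Elsholtz and Planitzer~\cite{EP}. It also extends the range in which $m/n$ is known to be a sum of three unit fractions for almost all $n\le N$, from $m=o((\log N)^3)$ in~\cite{Tr} to $m\le(\log N)^{4.94}$. We expect $d$ and $\alpha$ to be the true exponents for every $k$, but we do not prove this.

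Finally, the exceptions disappear altogether if the number of terms may grow very slowly. It was recently proved~\cite{OAI} (see also~\cite{BvD}) that $O(\log\log n)$ terms suffice for any $m/n<1$. A short reduction to that theorem gives an exponentially smaller bound when $m\le(\log n)^{O(1)}$.

\begin{theorem}\label{thm:all}
For all integers $1\le m<n$, the fraction $m/n$ is a sum of $O(\log\log(10m\log n))$ unit fractions.
\end{theorem}

There are two parts to the proof of Theorems~\ref{thm:exc} and~\ref{thm:count}. The first is a sieve for residue classes whose modulus is a small number times a large prime. Once the residues of $n$ modulo the small primes are revealed, the large primes behave independently, so a moment estimate applies as long as enough classes remain available for each choice of those residues. Composite moduli were already used for three terms in~\cite{Da,Tr}, and revealing the small primes first is an idea familiar from Hough's work~\cite{Ho} on covering systems. The second part constructs enough classes. As in~\cite{El}, we describe the denominators by their common factors, but we also allow some of these factors to cancel through vanishing sums of modular inverses, which is how denominators are cleaned in~\cite{CFH}. This nearly doubles the number of free parameters. We keep the classes distinct by placing $k-1$ of the parameters at widely separated scales.

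\section{Sieving through moments}

This section contains the sieve. Fix real numbers $2\le Y\le X$. A \emph{test} consists of two residue classes: a \emph{guard}, whose modulus is squarefree and at most $Y$, and a \emph{target}, whose modulus is a prime $\ell\in(X,X^2]$. The test is \emph{open} at an integer $n$ if $n$ lies in the guard, and $n$ \emph{passes} the test if it lies in both classes. A set of tests is \emph{separated} if no two tests which are open at the same integer have the same target. Given a set of tests, we let $F(n)$ be the number of tests that $n$ passes and $M(n)$ the sum of $1/\ell$ over the tests open at $n$.

\begin{lemma}\label{lem:sieve}
Suppose that a separated set of tests has $M(n)\le\mu$ for every integer $n$. Then, for all positive integers $N$ and $t$ with $t\le\mu$,
\[
\sum_{n=1}^N(F(n)-M(n))^{2t}\le(11t\mu)^tN+X^{23t}.
\]
If the sum is restricted to those $n$ with no prime factor at most $Y$, then the first term on the right may be divided by $\log Y$.
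\end{lemma}

For the second assertion, we use Selberg's weights (see~\cite[Section 3.2]{MV}). These are real numbers $\lambda_j\in[-1,1]$, supported on the squarefree $j\le Y$ and with $\lambda_1=1$, such that the periodic function $(\sum_{j\mid n}\lambda_j)^2$ has mean at most $1/\log Y$. This function equals $1$ whenever $n$ has no prime factor at most $Y$.

\begin{proof}[Proof of Lemma~\ref{lem:sieve}]
Let $W(n)$ be either $1$ or $(\sum_{j\mid n}\lambda_j)^2$. There are at most $X^6$ tests, so $F-M$ is a sum of at most $X^6$ functions, each bounded by $1$ in absolute value and of period at most $X^3$. Similarly, $W$ is a sum of at most $X^2$ such functions of period at most $X^2$. Hence $W(F-M)^{2t}$ is a sum of at most $X^{12t+2}$ such functions of period at most $X^{6t+2}$. Its sum over $1\le n\le N$ therefore differs from $N$ times its mean by at most $2X^{18t+4}\le X^{23t}$.

To bound the mean, choose $n$ uniformly modulo the product of all primes up to $X^2$ and condition on its residues modulo the primes up to $Y$. This determines $W$, $M$ and the set of open tests, while the residues modulo the primes $\ell>X$ remain independent and uniform. Since the open tests have distinct targets, $F$ is now a sum of independent Bernoulli variables, one for each $\ell$, whose means add up to $M$. Consequently, for $|\theta|\le1$,
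\[
\bE\, e^{\theta(F-M)}\le\exp(M(e^\theta-1-\theta))\le e^{\mu\theta^2}.
\]
Taking $\theta=\pm\sqrt{t/\mu}$ and using $\cosh y\ge y^{2t}/(2t)!$, we obtain
\[
\bE(F-M)^{2t}\le(2t)!\,(\mu/t)^te^t\le(11t\mu)^t.
\]
Multiplying by $W$ and removing the conditioning proves both assertions.
\end{proof}

\section{Parametric solutions}

We next construct a separated set of tests, each of which produces a representation when it is passed. The number $u$ in the following statement is needed only for Theorem~\ref{thm:count}(b), and the reader may prefer to take $u=1$ at first. We write $\omega(u)$ for the number of prime factors of $u$. Implied constants in this section depend only on $k$.

\begin{theorem}\label{thm:tests}
For every $k\ge3$, there are constants $K\ge1$ and $c_1,C_1>0$ such that the following holds whenever $A>0$ and $Y$ is sufficiently large in terms of $k$ and $A$. Let $m\le(\log Y)^A$ and let $u\le Y$ be squarefree and coprime to $m$, with $\varphi(u)\ge u/2$. Put
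\[
X=Y^K,\qquad \mu=(2^k-1)^{\omega(u)}\frac{(\log Y)^d}{m}.
\]
Then there is a separated set of tests such that $M(n)\le C_1\mu$ for every integer $n$ and, for every $n\ge1$,
\[
M(n)\ge c_1\left(\frac{\varphi(n)}n\right)^d\mu\qquad\text{and}\qquad F(n)\le k!\,f_k(m,un).
\]
\end{theorem}

The only analytic input is the following standard consequence of Gallagher's prime number theorem. Its proof uses Siegel's theorem, so our constants are ineffective.

\begin{lemma}\label{lem:primes}
There is an absolute constant $L\ge3$ with the following property. Let $A>0$, let $Q$ be sufficiently large in terms of $A$ and let $m\le(\log Q)^A$. Then there is a prime $p_0$ such that, whenever $p_0\nmid B$, $mB\le Q$ and $\gcd(a,mB)=1$, the sum of $1/\ell$ over the primes $\ell\in(Q^L,Q^{2L}]$ with $\ell\equiv a\pmod{mB}$ is $\gg1/\varphi(mB)$.
\end{lemma}

\begin{proof}
By~\cite[Theorem 7]{Ga}, there is an absolute constant $c>0$ such that, if $\exp(\sqrt{\log y})\le Q\le y^c$, $\nu\le Q$ and $\gcd(a,\nu)=1$, then
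\[
\sum_{\substack{y<\ell\le2y\\ \ell\equiv a\ (\mathrm{mod}\ \nu)}}\log\ell=\frac y{\varphi(\nu)}\left(1+O\left(e^{-c\log y/\log Q}\right)\right)
\]
unless $\nu$ is a multiple of the exceptional conductor $\kappa$. This number, which depends only on $Q$ and need not exist, is the conductor of a real primitive character whose $L$-function has a real zero within $O(1/\log Q)$ of $1$. If $L$ is large, summing over dyadic intervals gives the required bound whenever $\kappa\nmid mB$. If $\kappa$ does not exist, take $p_0=2$. Otherwise, Siegel's theorem gives $\kappa>8m$. Since $\kappa$ is an odd squarefree number times a divisor of $8$, it has an odd prime factor $p_0$ not dividing $m$, and then $p_0\nmid B$ implies $\kappa\nmid mB$.
\end{proof}

To see the idea behind Theorem~\ref{thm:tests}, take $u=1$ and suppose that $n/v_1+1/v_2+\dots+1/v_{k-1}$ can be written with denominator $B$. If its numerator then has a divisor which is $-1$ modulo $mB$, we get a representation of $m/n$ with $k$ terms. We look for divisors of the form $q\ell$, with $q$ small and $\ell$ a large prime. A given choice of the $v_i$ and $q$ contributes about $1/\varphi(mB)$ to $M(n)$. A factor $g$ which is shared by some of the $v_i$ cancels from the denominator for a proportion of about $1/g$ of all choices, but it then multiplies this contribution by $g$. Such cancelling factors are therefore worth as much as the factors which survive.

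\begin{proof}[Proof of Theorem~\ref{thm:tests}]
Put $r=k-1$, $Q=Y^{10^k}$, $X=Q^L$ and $Z_i=Y^{10^i}$ for $1\le i\le r$. Let $p_0$ be given by Lemma~\ref{lem:primes} and let $P$ be the product of the primes which divide $u$ or are at most $4k^2$. Note that $P\ll Y$ and $\varphi(P)\gg P$. Let $\cJ$ be the family of sets $J\subseteq[r]$ with $2\le|J|\le r-1$. A \emph{frame} consists of the following data:
\begin{itemize}
\item a non-empty set $I(p)\subseteq\{0,1,\dots,r\}$ for each prime $p\mid u$;
\item positive integers $q$ and $x_J,g_J$ for $J\in\cJ$, with $\gcd(q,m)=1$, whose product $h$ is squarefree, coprime to $p_0P$ and at most $Y$.
\end{itemize}
The number of integers in the second item is $D=2(2^r-r-2)+1=d-r$. Write $x=\prod_Jx_J$ and $g=\prod_Jg_J$, so that $h=qgx$. Let $s$ be the product of the primes $p\mid u$ with $I(p)=\{0\}$ and, for $0\le i\le r$, let $b_i$ be the product of the primes $p\mid u/s$ with $i\notin I(p)$. In particular, $sb_i\mid u$ for every $i$.

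Given a frame and positive integers $z_1,\dots,z_r$, define
\[
v_i=z_i\prod_{J\ni i}x_Jg_J,\qquad B=xz_1\cdots z_r,\qquad V=gB,\qquad
\Lambda(n)=V\left(\frac{b_1n}{v_1}+\frac{b_2}{v_2}+\dots+\frac{b_r}{v_r}\right).
\]
Then $\Lambda$ is a linear polynomial with positive integer coefficients. A \emph{completion} of a frame and a reduced residue class $a$ modulo $h$ is a tuple $(z_1,\dots,z_r,\ell)$ such that
\begin{enumerate}[label=(\roman*)]
\item the integers $z_i\in(Z_i,Z_i^2]$ are pairwise coprime and coprime to $p_0Ph$;
\item $\gcd(\Lambda(a),h)=gq$;
\item $\ell\in(X,X^2]$ is a prime with $sq\ell+b_0\equiv0\pmod{mB}$.
\end{enumerate}
By (i), $V\le Y^{3\cdot10^r}$, so $mB$ and both coefficients of $\Lambda$ are at most $Q$. To a frame, a class and a completion, we associate the test whose guard is $a$ modulo $h$ and whose target is the unique root of $\Lambda$ modulo $\ell$.

Suppose that $n\ge1$ passes this test. Then $gq\ell\mid\Lambda(n)$, so
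\[
e=\frac{sq\ell+b_0}{mB}\qquad\text{and}\qquad w=\frac{e\Lambda(n)}{gq\ell}
\]
are positive integers. They satisfy $s\Lambda(n)/(wV)=sq\ell/(eB)=m-b_0/(eB)$. Dividing by $un$ gives
\begin{equation}\label{eq:rep}
\frac m{un}=\frac{b_0}{uneB}+\frac{sb_1}{uwv_1}+\sum_{i=2}^r\frac{sb_i}{unwv_i},
\end{equation}
where each of the $k$ terms is a unit fraction because $sb_i\mid u$. Moreover, if $a_0$ is the reciprocal of the first term, then $ma_0/(un)-1=sq\ell/b_0$. As $s,q,b_0\le Y$, the ordered representation \eqref{eq:rep} determines $\ell$.

The next two claims say that there are many tests and that they do not collide. Write $\rho(h)=\prod_{p\mid h}(1-2/p)^r$.

\begin{claim}\label{cl:mass}
There is $c_2>0$, depending only on $k$, such that, for every frame and every reduced class $a$ modulo $h$, the sum of $1/\ell$ over all completions is at least
\[
\sigma:=\frac{c_2\,\rho(h)(\log Y)^r}{\varphi(m)h}.
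\]
\end{claim}

\begin{claim}\label{cl:sep}
If two triples, each consisting of a frame, a class and a completion, give tests which have the same target and are open at a common integer $n$, then the triples are equal.
\end{claim}

Let us see how the theorem follows. Since $\rho(h)\ge h^{-r}$, we have $\sigma\ge1/X$. For each frame and class, we may therefore select a set of completions for which the sum of $1/\ell$ lies in $[\sigma,2\sigma]$. We keep only the selected tests. By Claim~\ref{cl:sep}, they are distinct and form a separated set. In particular, the tests passed by a given $n$ have different primes $\ell$, so they give different ordered representations \eqref{eq:rep}. This proves that $F(n)\le k!\,f_k(m,un)$ for $n\ge1$.

Furthermore, $M(n)$ is at most twice the sum of $\sigma$ over all frames, and it is at least the sum of $\sigma$ over the frames with $\gcd(h,n)=1$. There are $(2^k-1)^{\omega(u)}$ choices for the sets $I(p)$, and $r+D=d$. It thus suffices to show that, summing over the $D$ integers in a frame,
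\begin{equation}\label{eq:frames}
\sum\frac{\rho(h)}h\ll\frac{\varphi(m)}m(\log Y)^D,\qquad
\sum_{\gcd(h,n)=1}\frac{\rho(h)}h\gg\frac{\varphi(m)}m\left(\frac{\varphi(n)}n\right)^D(\log Y)^D.
\end{equation}
The first sum is at most $\prod_{p\le Y}(1+1/p)^D\prod_{p\mid m}(1+1/p)^{-1}$, which gives the upper bound by Mertens' theorem. For the lower bound, we use only the primes $p\le Y^{1/(4D)}$ not dividing $p_0Pn$. Such a prime may be placed in any one of $D_p$ of the integers, where $D_p=D-1$ if $p\mid m$ and $D_p=D$ otherwise. If we ignore the condition $h\le Y$, the resulting sum is
\[
\prod_p\left(1+\frac{D_p}p\left(1-\frac2p\right)^r\right)\gg\prod_p\left(1-\frac1p\right)^{-D_p}\gg\frac{\varphi(m)}m\left(\frac{\varphi(n)}n\right)^D(\log Y)^D.
\]
Regard the terms of this sum as proportional to probabilities. Then $p$ divides $h$ with probability at most $D/p$, so $\bE\log h\le D\sum_p(\log p)/p\le\frac12\log Y$. By Markov's inequality, at least half of the sum comes from $h\le Y$. This proves \eqref{eq:frames}, so only the two claims are left.

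\begin{proof}[Proof of Claim~\ref{cl:mass}]
Let $H=Ph\le Y^3$. Call a vector of $r$ reduced classes modulo $H$ \emph{good} if (ii) holds when the $z_i$ lie in these classes. For a prime $p\mid h$, set $J_p=J$ if $p\mid x_Jg_J$ and $J_p=[r]$ if $p\mid q$. When the $z_i$ are coprime to $p$, the integer $V/v_i$ is divisible by $p$ exactly when $i\notin J_p$. As $p\nmid au$, it follows that
\[
\Lambda(a)\equiv z_1\cdots z_r\sum_{i\in J_p}\gamma_iz_i^{-1}\pmod p,
\]
where the $\gamma_i$ are nonzero modulo $p$ and do not depend on $z_1,\dots,z_r$. Condition (ii) says that the sum over $J_p$ vanishes if $p\mid gq$ and does not vanish if $p\mid x$.

Fix two indices $i_1,i_2\in J_p$ and choose all the other $z_i$ arbitrarily among the nonzero residues. There are at least $p-2$ choices of $z_{i_1}$ for which the sum over $J_p\setminus\{i_2\}$ is nonzero, and then exactly one choice of $z_{i_2}$ makes the full sum vanish. Hence at least $(p-2)^{r-1}$ vectors of nonzero residues make the sum vanish. Choosing $z_{i_2}$ last also shows that at least $(p-2)^r$ do not. By the Chinese remainder theorem, the number of good vectors is at least
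\begin{equation}\label{eq:good}
\frac{\varphi(P)^rh^r\rho(h)}{gq}\gg\frac{H^r\rho(h)}{gq}.
\end{equation}

Fix a good vector and choose each $z_i\in(Z_i,Z_i^2]$ independently from its class, with probability proportional to $1/z_i$. The sum of $1/z$ over the elements of $(Z,Z^2]$ in any class modulo $\nu$ is $(\log Z)/\nu+O(1/Z)$. The normalizing sum for $z_i$ is therefore $(1+o(1))(\log Z_i)/H$, and a prime $p\nmid H$ divides $z_i$ with probability at most $2/p+O(H/Z_i)$. Primes dividing $H$ never divide $z_i$, and all other primes exceed $4k^2$. Thus $p_0\mid z_i$ with probability at most $1/(2k^2)+o(1)$ and, for $i<j$,
\[
\Pr[\gcd(z_i,z_j)>1]\le\sum_{4k^2<p\le Z_i^2}\left(\frac2p+O\left(\frac H{Z_i}\right)\right)\left(\frac2p+O\left(\frac H{Z_j}\right)\right)\le\frac1{k^2}+o(1).
\]
Condition (i) then fails with probability at most $r^2/(2k^2)+o(1)<1/2$. Combined with \eqref{eq:good}, this shows that the sum of $1/(z_1\cdots z_r)$ over all vectors satisfying (i) and (ii) is $\gg\rho(h)(\log Y)^r/(gq)$.

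For each such vector, $p_0\nmid B$ and $sqb_0$ is coprime to $mB$. By Lemma~\ref{lem:primes}, the sum of $1/\ell$ over the primes satisfying (iii) is
\[
\gg\frac1{\varphi(mB)}\ge\frac1{\varphi(m)xz_1\cdots z_r}.
\]
Summing over the vectors gives the claim.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:sep}]
We mark the data of the second triple with primes. The root of $\Lambda$ is the rational number $-(\xi_2+\dots+\xi_r)$, where
\[
\xi_i=\frac{b_iv_1}{b_1v_i}.
\]
The roots of $\Lambda$ and $\Lambda'$ are congruent modulo $\ell$ and have numerators and denominators at most $Q$ in absolute value. Since $\ell>Q^3$, they are equal. Each $\xi_i$ has denominator at most $uv_i\le Z_i^3$, and
\[
0\le\sum_{j>i}\xi_j\le\frac{rZ_1^3}{Z_i^{10}}<Z_i^{-6}.
\]
The same bounds hold for the $\xi_i'$. Distinct fractions with denominators at most $Z_i^3$ differ by at least $Z_i^{-6}$, so there can be no least $i$ with $\xi_i\ne\xi_i'$. Hence $\xi_i=\xi_i'$ for all $i$. As the $b_i$ divide $u$ and the $v_i$ are coprime to $u$, we deduce that
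\begin{equation}\label{eq:ratios}
b_i/b_1=b_i'/b_1'\qquad\text{and}\qquad v_i/v_1=v_i'/v_1'\qquad(2\le i\le r).
\end{equation}

The integers $z_i,x_J,g_J$ are pairwise coprime and $[r]\notin\cJ$, so $\gcd(v_1,\dots,v_r)=1$. Therefore $v_i=v_i'$ for all $i$. Sorting primes according to which of the $v_i$ they divide, we find that $z_i=z_i'$ and $x_Jg_J=x_J'g_J'$ for all $i$ and $J$. Now $\Lambda'=(b_1'/b_1)\Lambda$ by \eqref{eq:ratios}, and $gx=g'x'$ is coprime to $u$. Since both tests are open at $n$, condition (ii) gives
\[
g=\gcd(\Lambda(n),gx)=\gcd(\Lambda'(n),g'x')=g'.
\]
It follows that $g_J=g_J'$ and $x_J=x_J'$ for all $J$, so $B=B'$.

By (iii), $sqb_0'\equiv s'q'b_0\pmod B$. Both sides are positive and at most $Y^3<B$, so they are equal. As $q$ and $q'$ are coprime to $u$, this means that $q=q'$ and $s/b_0=s'/b_0'$. These data determine $I(p)$ for each $p\mid u$. Indeed, $p$ divides the numerator of $s/b_0$ exactly when $I(p)=\{0\}$, and it divides the denominator exactly when $0\notin I(p)$. If $I(p)\ne\{0\}$, then $I(p)\cap[r]$ is the set of $i\in[r]$ for which the $p$-adic valuation of $b_i/b_1$ is smallest. The two frames are thus equal. So are the two classes, since both contain $n$, and we have already seen that the completions agree.
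\end{proof}

With both claims established, Theorem~\ref{thm:tests} follows.
\end{proof}

\section{Counting representations}

Theorems~\ref{thm:exc} and~\ref{thm:count}(a) are the two ends of the following statement, in which $t$ trades the number of representations against the number of exceptions.

\begin{theorem}\label{thm:explicit}
For every $k\ge3$, there is $C>0$ with the following property. Let $N\ge2$, $m\ge1$ and $t\ge1$ be integers and put $\lambda=(t^{-1}\log N)^d/m$. Then the number of primes $p\le N$ with $f_k(m,p)<\lambda/C$ is at most
\[
\left(\frac{Ct}\lambda\right)^t\frac N{\log N}.
\]
\end{theorem}

\begin{proof}
We take $C$ to be large in terms of $k$. Since there are at most $2N/\log N$ primes up to $N$, we may assume that $\lambda>Ct/2$. In particular, $t^{-1}\log N$ is large. Put $X=N^{1/(50t)}$ and $Y=X^{1/K}$, so that $Y$ is large and $m\le(\log Y)^d$. Apply Theorem~\ref{thm:tests} with $u=1$ and $A=d$, noting that $\mu=\lambda/(50K)^d$.

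Every prime $p$ has $M(p)\ge2c_3\mu$, where $c_3=2^{-d-1}c_1$. If $f_k(m,p)<\lambda/C$, then $F(p)\le k!\,\lambda/C\le c_3\mu$, so $|F(p)-M(p)|\ge c_3\mu\ge1$. We have $t\le C_1\mu$, so the second assertion of Lemma~\ref{lem:sieve}, with $C_1\mu$ in place of $\mu$, bounds the number of such primes by
\[
Y+\left(\frac{11C_1t}{c_3^2\mu}\right)^t\frac N{\log Y}+\sqrt N.
\]
Here $N/\log Y=50KtN/\log N\le(100K)^tN/\log N$. Also, $\lambda^t\le(t^{-1}\log N)^{dt}\le N^{1/4}$ because $t^{-1}\log N$ is large, so $Y+\sqrt N\le\lambda^{-t}N/\log N$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exc}]
Put $\beta=d/(d+1)=1-1/(2^k-k-1)$ and let $\cE$ be the set of primes $p$ with $f_k(m,p)=0$. For large $y$, apply Theorem~\ref{thm:explicit} with $N=y$ and $t$ the largest integer for which $Ct/\lambda\le1/e$. Then $t\gg_m(\log y)^\beta$, so there is $c>0$ such that
\begin{equation}\label{eq:primes}
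|\cE\cap[1,y]|\ll y\exp(-2c(\log y)^\beta)
\end{equation}
for all $y\ge2$. Let $\delta=c(\log N)^{\beta-1}$, which we may assume is at most $1/2$. For $p\le N$, we have $p^\delta\le\exp(c(\log p)^\beta)$. Splitting into intervals $(e^{j-1},e^j]$ and using \eqref{eq:primes}, we get
\[
\sum_{p\in\cE,\ p\le N}p^{\delta-1}\ll\sum_{j\ge1}\exp(-cj^\beta)\ll1.
\]
A representation of $m/p$ gives one of $m/n$ for every multiple $n$ of $p$. Hence every prime factor of an exceptional $n$ lies in $\cE$ and, by Rankin's trick,
\[
E_{m,k}(N)\le N^{1-\delta}\prod_{p\in\cE,\ p\le N}(1-p^{\delta-1})^{-1}\ll N\exp(-c(\log N)^\beta).\qedhere
\]
\end{proof}

For composite denominators, we also distribute prime factors of $n$ among the terms, an idea used in~\cite{EP}. This is the purpose of the parameter $u$.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Part (a) is the case $t=1$ of Theorem~\ref{thm:explicit}. For (b), put $t=\lceil3/\eps\rceil$, $X=N^{1/(50t)}$ and $Y=X^{1/K}$. Let $u(n)$ be the product of the primes $p\mid n$ with
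\[
(\log N)^\alpha<p\le\exp\left(\frac{\log N}{(\log\log N)^2}\right).
\]
The reciprocals of the primes in this range add up to $(1+o(1))\log\log N$. By the Tur\'an--Kubilius inequality, $\omega(u(n))=(1+o(1))\log\log N$ for all but $o(N)$ integers $n\le N$, and we discard the rest.

Fix a value $u$ taken by $u(n)$ for one of the remaining $n$. For $N$ large, we have $u\le Y$, $\gcd(u,m)=1$ and $\varphi(u)\ge u/2$, so Theorem~\ref{thm:tests} applies with $A=\alpha$ and
\[
\mu=(\log N)^{\alpha+o(1)}/m\ge(\log N)^{\eps+o(1)}.
\]
Every $n'\le N/u$ has $\varphi(n')/n'\gg1/\log\log N$, so $M(n')\ge\mu(\log N)^{-o(1)}$. If $f_k(m,un')<(\log N)^{\alpha-\eps}/m$, then $F(n')\le M(n')/2$. By the first assertion of Lemma~\ref{lem:sieve}, the number of such $n'$ is at most
\[
\left(\frac{(\log N)^{o(1)}}\mu\right)^t\frac Nu+\sqrt N\ll\frac N{u(\log N)^2}.
\]
Summing over $u\le Y$ gives $O(N/\log N)$ further exceptions, as required.
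\end{proof}

\section{Removing the exceptions}

It remains to prove Theorem~\ref{thm:all}. We use the theorem of~\cite{OAI} that, for sufficiently large $b$, every fraction $a/b$ with $1\le a<b$ is a sum of $O(\log\log b)$ unit fractions. The plan is to write $m/n$ in terms of two fractions with the same small denominator $b$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If $n\le2m^2$, the cited theorem applies directly, so suppose that $n>2m^2$. The numbers $qn-s$ with $1\le q\le2m$ and $1\le s\le2m^2$ are positive and have product at most $(2mn)^{4m^3}$. By Chebyshev's estimates, there is a prime $b$ with $2m<b\ll m^3\log n$ which divides none of them. By Dirichlet's approximation theorem, there are integers $q$ and $s$ with $1\le q\le2m$, $|s|<b/2$ and $qn\equiv s\pmod{mb}$.

If $s\le0$, put $a=q$ and $a'=-s$. If $s>0$, then $s>2m^2$ by the choice of $b$, and we put $j=\lfloor mb/s\rfloor$, $a=qj$ and $a'=mb-js$. In both cases, $1\le a<b$, $0\le a'<b$ and $w=(an+a')/(mb)$ is a positive integer. Therefore
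\[
\frac mn=\frac1w\cdot\frac ab+\frac1{nw}\cdot\frac{a'}b.
\]
Expanding $a/b$ and, if it is nonzero, $a'/b$ writes $m/n$ as a sum of $O(\log\log b)=O(\log\log(10m\log n))$ unit fractions.
\end{proof}

\end{document}
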